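# A sharp threshold for phylogeny reconstruction under the Jukes–Cantor and Potts models

Claude

*Autonomous unpublished manuscript*

**Abstract.** When mutations are rare enough, an evolutionary tree on $n$ species can be recovered from $O(\log n)$ sites. Mossel conjectured in 2004 that, throughout the ordered phase of the underlying spin system, the number of sites needed is $(c+o(1))\log n$ for a constant $c$.

We prove this for binary trees under the $q$-state symmetric model, for every $q$, and we identify $c$. It is the reciprocal of the smallest Chernoff information between two phylogenies with different topologies. Branch lengths are unknown real numbers in $[f,g]$, where $0<f\le 1/10$ and $g$ is any value below the ancestral reconstruction threshold, with at most countably many exceptions. For $q\ge5$ this range extends beyond the Kesten–Stigum bound.

The proof combines a classification of the local limits of pairs of distinct trees with an ancestral estimator that calibrates itself from the data.

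## 1 Introduction

**Background.** In the standard model of molecular evolution, each site of an alignment evolves independently along an unknown tree, and only the states at the $n$ leaves are seen. How many sites are needed to recover the tree?

If branch lengths are bounded above and below, polynomially many suffice [ESSW99]. Steel [St01] predicted that $O(\log n)$ suffice when the leaves retain information about the root. Mossel [M04] proved this for two states and balanced trees. Daskalakis, Mossel and Roch [DMR11] proved it for all binary trees with discretized branch lengths. Logarithmic bounds below the Kesten–Stigum bound are also known for other methods [R10, MHR13], including maximum likelihood [RS17]. Mossel, Roch and Sly [MRS11] obtained such a bound for some branch lengths beyond the Kesten–Stigum bound when there are many states. They also proved a polynomial lower bound above the ancestral reconstruction threshold.

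These results leave a constant factor undetermined. Mossel [M04, Conjecture 1.1] predicted that, for one-parameter substitution models in the ordered phase, the optimal number of sites is $(c+o(1))\log n$.

**Overview of results and techniques.** We study the $q$-state symmetric, or Potts, model. For $q=4$ it is the Jukes–Cantor model of DNA evolution. Let $C(f,g)$ be the infimum of the Chernoff information between the leaf distributions of two phylogenies, of any size, with different topologies and branch lengths in $[f,g]$. We show that the best worst-case probability of exact recovery jumps from $o(1)$ to $1-o(1)$ at

$$k=\frac{\log n}{C(f,g)}$$

sites. This holds for $f\le1/10$ and all but countably many $g$ below the ancestral reconstruction threshold. Some positive lower bound $f$ is necessary, and decreasing $f$ only enlarges the class of trees.

The lower bound comes from planting many copies of a hard pair of trees. The upper bound faces two obstacles. First, moving a subtree far away can be done in about $n^2$ ways rather than $n$, and many rearrangements can interact. Second, ancestral states must be estimated with almost no loss of information, although the branch lengths are unknown. For $q=2$, noise deep in a regular tree is known to be harmless [YP22]. For $q\ge3$ we know of this only in part of the parameter range [GP23]. We avoid the issue by discarding a small random fraction of the information at every vertex, which is the source of the exceptional values of $g$.

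We do not settle those values or the case $f>1/10$. The constant is given by a variational formula, and our estimator is not computationally efficient.

**Further related work.** From Roch and Sly [RS17] we take the method of comparing two phylogenies through their shared subtrees and adding up edge-disjoint tests on reconstructed states. It is used in Sections 5.3–5.5. Steel and Székely [SS07] showed that, for two states and suitably short branches, a bounded number of sites separates two given trees. Our lower bound refines a construction of Steel, Székely and Mossel [SSM09].

Estimating ancestral states in blocks of levels follows [M04], and channel comparison on trees follows [EKPS00, M01]. Collapsing common subtrees and chains follows Allen and Steel [AS01]. Testing with relative entropy balls is due to Hoeffding [H65]. Error exponents for fixed, fully observed trees appear in [TATW11], and a Chernoff-type threshold for block models appears in [AS15].

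**Organization.** Section 2 states the results and proves the lower bound. Section 3 constructs the ancestral estimator. Section 4 classifies limits of pairs of trees. Section 5 proves the upper bound. Standard facts are collected in the appendix.

## 2 Definitions, results, and proof outline

### 2.1 Basic definitions

**Phylogenies.** A *phylogeny* is a tree with leaves labeled by $[n]$, internal degrees $3$, and a length $w_e>0$ on each edge. Its *topology* is the leaf-labeled tree without the lengths. Let $\mathbb Y_n(f,g)$ be the set of phylogenies with all lengths in $[f,g]$. Distances and depths count edges.

Deleting an edge $xy$ leaves a component containing $y$. Rooted at $y$, it is a *branch hanging from* $x$. A *clade* is a branch viewed as a rooted leaf-labeled tree without lengths.

**Substitution model.** Fix $q\ge2$. Give one vertex a uniform state in $[q]$. Across each edge $e$, copy the state with probability $e^{-w_e}$, and otherwise draw a new uniform state. Write $\sigma_v$ for the state at $v$ and $P_T$ for the law of the leaf states of $T$.

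On the infinite rooted binary tree with all lengths $g$, the posterior of the root given the states at depth $L$ is a reverse martingale. Let $g^*$ be the supremum of the $g$ for which its limit is not almost surely uniform. The limit is then nontrivial for every $g<g^*$, and $\log\sqrt2\le g^*\le\log2$ [M01]. The lower value is the Kesten–Stigum bound. It equals $g^*$ for $q=2$ [BRZ95] and, according to recent preprints, for $q=3,4$ [O26a, O26b]. It is strictly smaller for $q\ge5$ [Sl11]. We do not use these last results.

**Reconstruction.** Given $k$ independent samples from $P_T$, called *sites*, a possibly randomized estimator outputs a topology. Let $\mathrm{err}(n,k)$ be the infimum over estimators of the largest error probability over $T\in\mathbb Y_n(f,g)$.

**Chernoff information.** Put $Z_\lambda(P,P')=\int (dP)^\lambda(dP')^{1-\lambda}$ and

$$C(f,g)=\inf\Big\{-\log\min_{0\le\lambda\le1}Z_\lambda(P_T,P_{T'})\Big\}.$$

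The infimum is over all $n$ and all $T,T'\in\mathbb Y_n(f,g)$ with different topologies. This quantity is nonincreasing in $g$. We write $C(f,g+)$ for its right limit.

### 2.2 Main results

**Theorem 1 (Minimax error).** *Let $q\ge2$, $0<f\le1/10$ and $f\le g<g^*$. Then $0<C(f,g+)\le C(f,g)\le f$. For every $\varepsilon>0$ there is $K$ such that, for all $n\ge K$ and $k\ge1$,*

$$1-\exp\Big(-\tfrac nK\,e^{-(C(f,g)+\varepsilon)k}\Big)\le\mathrm{err}(n,k)\le Kn\,e^{-(C(f,g+)-\varepsilon)k}.$$

A monotone function has at most countably many jumps, so we obtain the following.

**Theorem 2 (Sharp threshold).** *Fix $q\ge2$ and $0<f\le1/10$. For all but countably many $g\in[f,g^*)$ and every $\varepsilon>0$, as $n\to\infty$,*

$$\mathrm{err}(n,k)\to\begin{cases}1&\text{if }k\le(1-\varepsilon)\log n/C(f,g),\\ 0&\text{if }k\ge(1+\varepsilon)\log n/C(f,g).\end{cases}$$

Below, $K$ and $c$ are positive constants that may change from line to line. They never depend on $n$ or $k$.

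### 2.3 Proof outline

**The lower bound.** Consider the quartets $12|34$ and $13|24$ with all lengths $f$. When the middle edge copies, the two processes coincide. Hence $Z_\lambda\ge e^{-f}$ and $C(f,g)\le f$.

Now choose $T_0,T_1\in\mathbb Y_r(f,g)$ with different topologies and Chernoff information below $C(f,g)+\varepsilon$. By Chernoff's theorem, the Bayes error for testing them from $k$ sites is $e_k\ge c\,e^{-(C(f,g)+\varepsilon)k}$.

Let $N=\lfloor n/r\rfloor$ and take a base phylogeny with $n-N(r-2)$ leaves and all lengths $f$. Replace $N$ of its pendant edges by copies of $T_{b_1},\dots,T_{b_N}$, identifying leaf $1$ of each copy with the inner endpoint of the edge. The result is in $\mathbb Y_n(f,g)$, and its topology determines $b\in\{0,1\}^N$.

Choose $b$ uniformly and reveal all states on the base tree. What remains is $N$ independent testing problems, each with error $e_k$ by symmetry. The success probability is at most $(1-e_k)^N$, which proves the lower bound in Theorem 1.

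**The upper bound.** We attach an estimated ancestral sequence to every possible clade. A phylogeny is accepted if the empirical law of these sequences is within relative entropy $\gamma$ of its model on each bounded neighborhood, and within $2\gamma$ on each pair of neighborhoods. The true tree is rejected with probability roughly $ne^{-\gamma k}$.

It remains to show that two topologies cannot both be accepted when $\gamma<C(f,g+)$. We take a local limit of a sequence of counterexamples. In the limit the two trees differ by a distant rearrangement, by infinitely many local ones, or by a single finite one. The first two kinds are too easy to detect. The third can be approximated by a pair of finite phylogenies, to which the definition of $C$ applies.

## 3 Ancestral sequences with unknown branch lengths

Fix $g<\bar g<g^*$. Put $\alpha=\bar g-g$ and $\theta=e^{-\bar g}>1/2$.

### 3.1 Channels

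All output spaces carry an action of the symmetric group $S_q$, and all Markov kernels commute with it. A *channel* is a kernel with input space $[q]$. We write $W'\preceq W$ if $W'=\kappa W$ for some kernel $\kappa$. The channel $W\otimes W'$ gives conditionally independent outputs from one input. For laws, $H^2=1-Z_{1/2}$. For channels, $H^2(W,W')$ and the total variation distance $\|W-W'\|$ are maximized over the input.

Let $N_wW$ be the channel $W$ preceded by an edge of length $w$. One can also obtain it by *refreshing* the output of $W$ with probability $1-e^{-w}$, that is, replacing it by an independent sample from the output law. Thus $N_wW\preceq W$.

Let $\mu_L$ be the law of the posterior vector of the root in the complete binary tree of depth $L$ with lengths $\bar g$. Let $\mu$ be its weak limit, and define $W_*(dx\mid a)=qx_a\,\mu(dx)$. The posterior at a parent is a continuous function of the posteriors at its children, with positive coordinates. Passing to the limit, $\mu$ is supported on positive vectors and

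$$W_*\preceq N_{\bar g}W_*\otimes N_{\bar g}W_*.\tag{1}$$

For $[q]$-valued variables with an $S_q$-invariant joint law, define the *correlation*

$$\rho(X,X')=\frac{q\,\mathbb P[X=X']-1}{q-1}.$$

Then $\mathbb P[X'=b\mid X=a]=\rho\mathbf 1\{a=b\}+(1-\rho)/q$, so correlations multiply along Markov chains.

Suppose that $X_1,X_2,X_3$ are conditionally independent given $\sigma_v$ and positively correlated with it. Write $\rho_{ij}=\rho(X_i,X_j)$. If $Y$ is conditionally independent of $X_3$ given $\sigma_v$, then

$$\mathbb P[Y=y\mid\sigma_v=a]=\mathbb P[Y=y]+\sqrt{\frac{\rho_{12}}{\rho_{13}\rho_{23}}}\,\big(\mathbb P[Y=y\mid X_3=a]-\mathbb P[Y=y]\big),\tag{2}$$

because the square root equals $1/\rho(\sigma_v,X_3)$. When the $\rho_{ij}$ are bounded below, the right side is a Lipschitz function of the law of $(X_1,X_2,X_3,Y)$.

**Lemma 1 (Quantization).** *There are a channel $V\preceq W_*$ with a finite output set $\mathcal Y_0$ and positive entries, a kernel $\psi$ from $\mathcal Y_0$ to $[q]$, and $\delta_0,\eta_0>0$ with the following property. If $\|V'-V\|\le\delta_0$, then $N_\alpha W_*\preceq V'$, and the output of $\psi V'$ has correlation at least $\eta_0$ with its input.*

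*Proof.* Let $V$ report the cell $y=(\lfloor Mx_a\rfloor)_a$ of the output $x$ of $W_*$. We keep only cells of positive measure. Let $\psi$ sample a state from the posterior given the cell. As $M\to\infty$, the correlation of $\psi V$ tends to $(q\int\|x\|_2^2\,d\mu-1)/(q-1)$, which is positive since $\bar g<g^*$. Call this limit $2\eta_0$. The second assertion follows for large $M$ and small $\delta_0$.

Given the output $y$ of $V'$, draw $x$ from $\mu$ conditioned on the cell $y$. On input $a$, the result has $\mu$-density $qx_a+r_a(x)$, where

$$\int r_a\,d\mu=0,\qquad |r_a|\le q/M+\delta_0/\min_y\mu(y).$$

The matrix $\psi V'$ has an inverse of $\ell^\infty$ operator norm at most $2/\eta_0$. So we can solve

$$\sum_b(\psi V')(b\mid a)\,s_b=-r_a/(e^\alpha-1)$$

for functions $s_b$ of mean zero. Taking $M$ large and then $\delta_0$ small ensures $|s_b|\le1$.

With probability $e^{-\alpha}$, output $x$. Otherwise, draw $b$ from $\psi(\cdot\mid y)$ and output a sample from $(1+s_b)\mu$. The resulting density is $e^{-\alpha}qx_a+1-e^{-\alpha}$, which is that of $N_\alpha W_*$. ∎

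**Definition 3.1 (Good channel).** A channel $W$ into $\mathcal Y=\mathcal Y_0^2$ is *good* if $\|W-N_{w_1}V\otimes N_{w_2}V\|\le\delta_0$ for some $w_1,w_2\in[0,g]$. Otherwise it is *bad*.

The good channels form a closed set. After decreasing $\delta_0$, there is $0<\eta\le\eta_0/2$ such that each good $W$ satisfies:

- **(G1)** $N_\alpha W_*\preceq W$.
- **(G2)** Applying $\psi$ to the first coordinate gives correlation at least $\eta$ with the input.
- **(G3)** All entries of $W$ are at least $\eta$.

Properties (G2) and (G3) follow by continuity. For (G1), Lemma 1 gives $N_{w_i}V\succeq N_{\bar g}W_*$. By (1), some kernel maps $N_{w_1}V\otimes N_{w_2}V$ to $V$. That kernel maps $W$ to within $\delta_0$ of $V$, and Lemma 1 applies again.

### 3.2 Observed trees

An *observed tree of height* $h\ge1$ is a rooted binary tree of depth at most $h$, with lengths at most $g$ and a channel at each tip. A tip is either *exact*, meaning that its channel is the identity, or it lies at depth $h$ and has a channel into $\mathcal Y$.

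**Lemma 2 (Forgetting the boundary).** *Let $U$ be an observed tree of height $h$ whose inexact tips have good channels $W_u$. There is a kernel $\kappa_U$ on the tip outputs such that the channel from the root state to the output of $\kappa_U$ is $W_*$. If the $W_u$ are replaced by arbitrary channels $W'_u$ and $\kappa_U$ is kept, the resulting channel $W'$ satisfies*

$$H^2(W',W_*)\le e^{-\alpha(h-1)}\sum_uH^2(W_u,W'_u).$$

*Proof.* Each vertex $v$ other than the root sends its parent a message whose channel from $\sigma_v$ is $N_\alpha W_*$. Exact tips can clearly do this, and the other tips can by (G1).

An internal vertex receives messages along edges of lengths $w_1,w_2$. It refreshes them with probabilities $1-e^{-(g-w_i)}$, so that each has channel $N_{\bar g}W_*$ from its own state. It then uses (1) to obtain an output of $W_*$. If it is not the root, it is *marked* with probability $1-e^{-\alpha}$. A marked vertex sends an independent sample from $\mu$, and an unmarked vertex sends the output it computed.

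The quantity $H^2$ is jointly convex, subadditive over products, and nonincreasing under kernels. So the discrepancies of two children at most add, and each marking step multiplies the discrepancy by at most $e^{-\alpha}$. There are $h-1$ such steps above a tip at depth $h$. ∎

If $U$ has $b$ bad tips, define $\kappa_U$ as though they carried a fixed good channel. The actual channel $W'$ then satisfies

$$\|W'-W_*\|\le\sqrt{2b}\,e^{-\alpha(h-1)/2}.\tag{3}$$

### 3.3 Empirical channels

We will compute a sequence $Y_A=(Y_A^j)_{j\le k}$ from the topology and the leaf sequences of each clade $A$. For a single leaf, $Y_A$ is its own sequence. Otherwise $Y_A\in\mathcal Y^k$. The rule is randomized, with independent randomness for disjoint clades. It is *symmetric* if it commutes in law with permutations of the sites and with permutations of the states at any one site.

Let $\sigma^j$ be the state at the root of $A$ at site $j$. The *empirical channel* of $A$ is

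$$\widehat W_A(y\mid a)=\frac{q}{k\,q!}\sum_{j=1}^k\sum_{\pi\in S_q}\mathbf 1\{(\pi\sigma^j,\pi Y_A^j)=(a,y)\}.$$

**Proposition 1 (Ancestral sequences).** *There are a symmetric rule and $c_0,k_0>0$ such that, for $k\ge k_0$ and every clade $A$ with at least two leaves and lengths at most $g$,*

$$\mathbb P[\widehat W_A\text{ is bad}]\le e^{-c_0k}.$$

The rule reuses the same sites at every level, so its outputs are dependent across sites. The next lemma shows that this costs only a polynomial factor.

**Lemma 3 (Conditioning on empirical channels).** *Let $S$ be a family of disjoint clades, and use a symmetric rule. The $\widehat W_A$, $A\in S$, are independent. Given them, consider the joint law of the $Y_A$ and of all states at the roots of, or outside, these clades. It is at most $(k+1)^{q|\mathcal Y||S|}$ times the law in which the sites are independent and each $Y_A^j$ is drawn through $\widehat W_A$.*

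*Proof.* Single leaves need no argument. Given the states just mentioned, the $Y_A$ are independent, and the law of $Y_A$ depends only on its root sequence $\sigma$.

The symmetries of the rule act transitively on root sequences. Their orbits on pairs $(\sigma,Y_A)$ are indexed by the empirical channel. Hence $\widehat W_A$ is independent of $\sigma$. Moreover, given $\sigma$ and $\widehat W_A=W$, the sequence $Y_A$ is uniform among those with empirical channel $W$.

Independent draws through $W$ have the same conditional law. For such draws, the $S_q$-orbits of the pairs $(\sigma^j,Y_A^j)$ are i.i.d., and $\widehat W_A=W$ says that their empirical law equals their true law. By Lemma 5(f), this has probability at least $(k+1)^{-q|\mathcal Y|}$. ∎

### 3.4 Proof of Proposition 1

Fix a large integer $\ell$. The *inputs* of $A$ are the sequences of its subclades rooted at depth $\ell$ and of its leaves at smaller depth. Condition on their empirical channels, and suppose that at most one is bad. Let $P^\circ$ be the single-site law of the top $\ell$ levels of $A$, with the inputs drawn through those channels.

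For a vertex $z$ at depth $1$ or $2$, define $X_z$ by walking down from $z$, choosing children uniformly, until an input is reached. Report its state if it is a leaf, and otherwise apply $\psi$ to its first coordinate. The walk reaches a bad input with probability at most $2^{2-\ell}$. So under $P^\circ$,

$$\rho(\sigma_z,X_z)\ge(1-2^{2-\ell})e^{-g\ell}\eta-2^{2-\ell}.$$

This is positive for large $\ell$, because $e^{-g}>1/2$.

For each child $v$ of the root, let $W_v$ be the channel under $P^\circ$ from $\sigma_v$ to the inputs below $v$. If $v$ is a leaf, it is the identity. Otherwise apply (2), using the variables $X_z$ of the two children and the sibling of $v$. This expresses $W_v$ as a function of the law of the inputs. The function depends only on the topology and is Lipschitz near $P^\circ$.

The rule is as follows.

1. Evaluate this function at the $S_q$-symmetrized empirical law of the inputs. Call the result $\widetilde W_v$, with a fixed default if it is undefined.
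2. Choose a kernel $\kappa_v$ minimizing $\|\kappa_v\widetilde W_v-V\|$, with a fixed rule for ties.
3. At each site, apply the two kernels $\kappa_v$ independently and output the pair.

By induction, the rule is symmetric.

Fix $\tau>0$. By Lemma 3 and Hoeffding's inequality, the empirical law of the root state and the inputs is within $\tau$ of its law under $P^\circ$, except with probability $K(k+1)^Ke^{-ck}$. In that case $\|\widetilde W_v-W_v\|\le K_\ell\tau$.

By (3), some kernel maps $W_v$ to within $\omega=\sqrt2e^{-\alpha(\ell-2)/2}$ of $V$. Hence $\|\kappa_vW_v-V\|\le\omega+2K_\ell\tau$. Apply Hoeffding's inequality again, now to the randomness in step 3. Outside an event of probability $Ke^{-ck}$,

$$\|\widehat W_A-N_{w_1}V\otimes N_{w_2}V\|\le2\omega+K'_\ell\tau,$$

where $w_1,w_2$ are the lengths of the edges at the root. Choose $\ell$, and then $\tau$, to make this at most $\delta_0$.

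The top $\ell$ levels have finitely many shapes, so all constants are uniform in $A$. Suppose each input is bad with probability at most $e^{-c_0k}$. These events are independent. For $c_0$ small and $k$ large,

$$\mathbb P[\widehat W_A\text{ is bad}]\le K(k+1)^Ke^{-ck}+4^\ell e^{-2c_0k}\le e^{-c_0k}.$$

Induction on the size of $A$ completes the proof. ∎

## 4 Local limits of pairs of trees

### 4.1 Definitions

Let $T,T'$ have the same leaves and different topologies. Their maximal common clades are called *atoms*. Two clades of a tree are nested, are disjoint, or together cover the leaves. For common clades, the last possibility would force equal topologies. So the atoms partition the leaves.

Contract each atom to a leaf. This gives two binary trees with at least four leaves, and no two atoms share a neighbor in both. Let $G$ be the graph obtained by gluing these trees along the atoms. Each edge remembers which tree it came from.

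An internal vertex is *regular* if it is the middle of a path $x_1x_2x_3$ for which the other tree has a path $y_1y_2y_3$ with the following property. For each $i$, the vertices $x_i$ and $y_i$ are each adjacent to exactly one atom, and it is the same atom. All other internal vertices are *irregular*.

Let $\Gamma$ be a connected local limit of such graphs around some base points. Its *$T$-components* are the components formed by the edges from $T$, and likewise for $T'$. We use the following terms.

- A branch of a component is *tame* if it has finitely many irregular vertices, and *wild* otherwise.
- A *half-chain* is a branch consisting of a ray of regular vertices and their atoms. By regularity it is a branch of both trees. A tame branch consists of a finite tree with finitely many atoms and half-chains attached.
- The *color* of an atom is its $T'$-component. Along the sequence, atoms of different colors have $T'$-distance tending to infinity.
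- A *conflict* is a set of four atoms, lying in one component of each tree, on which the two trees induce different quartet topologies.

**Proposition 2 (Classification of limits).** *Consider any sequence of pairs $(T,T')$ with different topologies. After passing to a subsequence and possibly exchanging $T$ and $T'$, there are base points for which the graphs $G$ converge to a limit $\Gamma$ of one of the following kinds.*

**(I)** *Two tame monochromatic branches of different colors hang from one vertex of a $T$-component.*

**(II)** *A $T$-component contains infinitely many disjoint subtrees, each made of an edge and two tame monochromatic branches of different colors, one hanging from each endpoint.*

**(III)** *Each tree has one component. For some $d$, there are infinitely many conflicts of diameter at most $d$ in both trees, and in each tree they span disjoint subtrees.*

**(IV)** *Each tree has one component, and there is a conflict. The components are obtained by attaching the same finite set of atoms and half-chains to two finite trees, called the cores.*

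### 4.2 Proof of Proposition 2

Choose the base point $o$ uniformly among the irregular vertices of $G$. Degrees are bounded, so a subsequence converges in distribution. Double counting gives the mass transport identity

$$\mathbb E\sum_{x\text{ irregular}}F(\Gamma,o,x)=\mathbb E\sum_{x\text{ irregular}}F(\Gamma,x,o).$$

It passes to the limit for bounded local $F$ and extends to all nonnegative Borel $F$, as in [BS01, AL07]. We use two standard consequences.

- **(M1)** A property that almost surely holds at $o$ almost surely holds at every irregular vertex.
- **(M2)** Suppose $\Gamma$, or one component, has infinitely many irregular vertices. Almost surely, any subset of them defined without reference to $o$ is empty or infinite.

For (M1), send unit mass to each vertex where the property fails. For (M2), let each irregular vertex divide a unit mass equally over the subset whenever it is finite and nonempty. Its members would receive infinite mass.

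**Claim 4.1 (Tame branches).** *Almost surely, a tame branch hangs from every internal vertex, and every branch contains an atom.*

*Proof.* In a finite tree, call a vertex heavy if each of its three hanging branches contains at least $M\ge1$ irregular vertices. If there are $b\ge1$ heavy vertices, at least $b+2$ of their hanging branches contain no heavy vertex, and these branches are disjoint. So $o$ is heavy with probability at most $1/M$.

Let $M\to\infty$ and apply (M1). This gives the first assertion for irregular vertices, and a regular vertex is adjacent to an atom. A branch without atoms would be a complete infinite binary tree of irregular vertices, contradicting the first assertion. ∎

Call an irregular vertex *useful* if it is adjacent to two atoms, or if it and its internal neighbors are all adjacent to atoms. In a finite binary tree, the vertices adjacent to two leaves outnumber the internal vertices adjacent to none. Every irregular vertex that is not useful is within distance one of a vertex of the latter kind. So $o$ is useful with probability at least $1/5$.

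Fix a realization in the support of the limit law for which $o$ is useful and all the almost sure statements used here hold. It is a limit of the graphs $G$ around deterministic base points.

**Claim 4.2 (Several colors).** *If a $T$-component is not monochromatic, then (I) or (II) holds.*

*Proof.* Suppose some tame branch is not monochromatic. Move to a child branch that is not monochromatic for as long as possible. A branch without irregular vertices is monochromatic, so this process stops, and it stops at (I).

Otherwise, give each internal vertex the color of a tame branch hanging from it. This is well defined, since two such branches lie in a common tame branch. Some edge $xy$ between internal vertices is then bichromatic.

Both sides of $xy$ are wild. Indeed, if the side containing $x$ were tame, it would have the colors of both $x$ and $y$. Also, $x$ and $y$ are irregular, since the atoms at a regular vertex and at its internal neighbors have the same color. By (M2), the component has infinitely many bichromatic edges.

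Choose infinitely many of them with distinct endpoints. Exactly one tame branch hangs from each endpoint. At least two hang from any internal vertex inside a tame branch. So the tame branches at these endpoints contain none of the endpoints, and they are therefore disjoint. This is (II). ∎

**Claim 4.3 (One color).** *If each tree has one component, then (III) or (IV) holds.*

*Proof.* Suppose there is no conflict. Then the components agree on every finite set of atoms. Since every branch contains an atom, they are isomorphic by a map fixing the atoms. No vertex is then adjacent to two atoms. It follows that the useful vertex $o$ is regular, a contradiction.

So for some $d$, an irregular vertex is within distance $d$ of a conflict of diameter at most $d$ in both trees. If $\Gamma$ has infinitely many irregular vertices, (M2) gives infinitely many such conflicts. Degrees are bounded, so infinitely many of them span disjoint subtrees. This is (III).

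Otherwise, the $T$-component is a finite tree with finitely many atoms and half-chains attached. These are also branches of the $T'$-component. The rest of that component is finite, because each of its branches contains an atom. This is (IV). ∎

If Claim 4.2 applies neither to $(T,T')$ nor to $(T',T)$, then each tree has one component, since $\Gamma$ is connected. This proves Proposition 2. ∎

### 4.3 Positivity of the constant

**Lemma 4 (Detecting a conflict).** *Let $a,b,u,v$ be atoms forming a conflict of diameter at most $d$ in $T$. Let $X_a,X_b,X_u,X_v$ be drawn from their root states through $[q]$-valued channels, which may differ under $T$ and $T'$. Suppose that under $T$ each has correlation at least $\eta$ with its root state. Then some pairwise correlation differs under $T$ and $T'$ by at least a constant $c(d)>0$.*

*Proof.* Say $T$ induces $ab|uv$ and $T'$ induces $au|bv$. Correlations multiply along paths, so

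$$\rho_{ab}\rho_{uv}-\rho_{au}\rho_{bv}\ge(1-e^{-2f})\eta^4e^{-2gd},\qquad|\rho'_{ab}\rho'_{uv}|-|\rho'_{au}\rho'_{bv}|\le0.$$

The two left sides differ by at most $4\max|\rho-\rho'|$. ∎

**Proposition 3 (Positivity).** *If $0<f\le g<g^*$, then $C(f,g)>0$.*

*Proof.* Otherwise there are pairs with different topologies whose leaf laws have total variation distance tending to zero. Apply Proposition 2. By Lemmas 1 and 2, each atom has a single-site estimator of its root state with correlation at least $\eta$ under $T$.

In cases (I) and (II), take two atoms of different colors in one $T$-component. The correlation of their estimators stays bounded below under $T$ and tends to zero under $T'$. In cases (III) and (IV), apply Lemma 4. Either way we have a contradiction. ∎

Applying this with $\bar g$ in place of $g$ gives $C(f,g+)\ge C(f,\bar g)>0$.

## 5 Separating phylogenies

### 5.1 Main steps of the proof

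Assume $f\le1/10$. Put $\bar C=C(f,\bar g)$, fix $0<\gamma<\bar C$, and let $J=\lceil2/c_0\rceil$.

Let $Q$ be a joint law of variables $Y_A$, one for each possible clade on a subset of $[n]$. Write $Q_S$ for its marginal on a family $S$, and $D$ for relative entropy.

For a family $S$ of disjoint clades of $T$, a *$T$-model for $S$* is a law obtained by passing their root states independently through channels. We require the identity channel at single leaves, and at most $J$ bad channels at the other clades.

**Definition 5.1 (Typical law).** The law $Q$ is *$R$-typical for $T$* if the following holds for $m=1,2$. Every family $S$ of disjoint clades of $T$ whose roots lie in $m$ balls of radius $R$ has a $T$-model $P_S$ with $D(Q_S\|P_S)\le m\gamma$.

**Proposition 4 (Separation).** *There is $R$, independent of $n$, such that no law is $R$-typical for two phylogenies in $\mathbb Y_n(f,g)$ with different topologies.*

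*Proof of Theorem 1.* Only the upper bound remains. Choose $\bar g$ and $\gamma>0$ with $C(f,g+)-\varepsilon<\gamma<\bar C$, and take $R$ from Proposition 4. Compute all the sequences $Y_A$ of Proposition 1, and let $Q$ be their empirical law over the sites. Output the topology of any phylogeny in $\mathbb Y_n(f,g)$ for which $Q$ is $R$-typical. This is correct whenever $Q$ is $R$-typical for the true tree.

For each $m$ there are at most $Kn^m$ families to check, each of size at most $K$. Let $k\ge k_0$. By Proposition 1 and independence, a family has more than $J$ bad empirical channels with probability at most $Ke^{-2k}$. Otherwise its empirical channels define a $T$-model $P_S$. By Lemmas 3 and 5(f), the probability that $D(Q_S\|P_S)>m\gamma$ is at most $(k+1)^Ke^{-m\gamma k}$.

Since $\gamma<1$, we get

$$\mathrm{err}(n,k)\le K(k+1)^K\big(ne^{-\gamma k}+n^2e^{-2\gamma k}\big)\le K'(x+x^2),$$

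where $x=ne^{-(C(f,g+)-\varepsilon)k}$. The error is also at most one, so it is at most a constant times $x$. Enlarging the constant covers $k<k_0$. ∎

The rest of this section proves Proposition 4.

### 5.2 Passing to the limit

Suppose that for every $R$ some law is $R$-typical for a pair with different topologies. Apply Proposition 2. Pass to a diagonal subsequence along which the rooted trees inside the atoms converge locally. We may also assume that all lengths converge, and that for each finite family $S$ the law $Q_S$ and the channels of its models converge.

Let $S$ be a finite family of disjoint clades inside atoms of $\Gamma$. These are clades of both trees. Lower semicontinuity of $D$ gives the following.

- **(L1)** If $S$ lies in one $T$-component, it has a $T$-model $P_S$ with $D(Q_S\|P_S)\le\gamma$. The same holds for $T'$.
- **(L2)** If $S$ meets exactly two $T'$-components, then $D(Q_S\|P'_S)\le2\gamma$ for some $P'_S$ that is a product of two $S_q$-invariant laws, one for each component.

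The product form in (L2) holds because the probability that all edges between the two groups copy tends to zero.

Given a tame branch, expand its atoms and cut it at a large depth $h$. We call the result its *window of height $h$*. Its tips are roots of common clades, apart from at most one tip on each half-chain. At those tips we supply independent uniform elements of $\mathcal Y$. Under any model as in (L1), a window is an observed tree, and its number of bad tips is bounded independently of $h$. So by (3), its root channel can be brought to within $o(1)$ of $W_*$ as $h\to\infty$.

The definition of $\bar C$ enters through the next claim.

**Claim 5.1 (Tips observed through $W_*$).** *Take two phylogenies in $\mathbb Y_r(f,\bar g)$ with different topologies. Observe a fixed set of leaves through $W_*$ and the others exactly. The resulting laws satisfy $\min_\lambda Z_\lambda\le e^{-\bar C}$.*

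*Proof.* Attach a complete binary tree of depth $L$ and lengths $\bar g$ at each leaf of the set. The new pair satisfies the inequality by the definition of $\bar C$. For that pair,

$$Z_\lambda=\int p(x)^\lambda p'(x)^{1-\lambda},\qquad p(x)=\mathbb E\prod_vq\,x_v(\sigma_v).$$

Here the product is over the original leaves, the expectation is in the first tree, and $p'$ is defined likewise in the second. In the integral, the $x_v$ are independent. They have law $\mu_L$ on the set and are uniform point masses elsewhere.

The functions $p,p'$ are continuous and positive on a compact space. So the integrals converge uniformly in $\lambda$ as $\mu_L\to\mu$. ∎

### 5.3 Distant rearrangements: cases (I) and (II)

Put $\varphi(x,x')=\theta^2(q\langle x,x'\rangle-1)$. Then $\varphi\ge-\theta^2$ and $\int\varphi\,d\mu^{\otimes2}=0$. On a uniform input, the output law of $N_{\bar g}W_*\otimes N_{\bar g}W_*$ is $\Pi=(1+\varphi)\mu^{\otimes2}$. Let

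$$s=\sup_{\nu,\nu'}Z_{1/2}(\Pi,\nu\otimes\nu').$$

Thus $s$ measures how closely a pair of siblings can resemble an independent pair.

**Claim 5.2 (Local versus distant moves).** *We have $\bar C\le4f(1-s)$.*

*Proof.* Take the quartets $12|34$ and $13|24$, with middle length $f$, pendant lengths $\bar g$, and leaves observed through $W_*$. If the middle edge copies, their laws coincide. Otherwise the laws are $\Pi_{12}\otimes\Pi_{34}$ and $\Pi_{13}\otimes\Pi_{24}$.

Let $\mathsf M$ be the self-adjoint operator on $L^2(\mu)$ with kernel $\sqrt{1+\varphi}$. Square roots of densities have norm at most one, so $s\le\|\mathsf M\|$. Hence

$$Z_{1/2}(\Pi_{12}\otimes\Pi_{34},\Pi_{13}\otimes\Pi_{24})=\operatorname{tr}\mathsf M^4\ge s^4.$$

Exchanging leaves $2$ and $3$ exchanges the quartets, so their $Z_\lambda$ is smallest at $\lambda=1/2$. Claim 5.1 and joint concavity give $e^{-\bar C}\ge e^{-f}+(1-e^{-f})s^4$. Since $\bar C\le f$ and $t\mapsto1-e^{-t}$ is concave,

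$$\frac{\bar C}f\le\frac{1-e^{-\bar C}}{1-e^{-f}}\le1-s^4\le4(1-s).\qquad∎$$

**Claim 5.3 (Distant siblings).** *In case (I), $1-s\le1.5\gamma$.*

*Proof.* Let $S$ consist of the clades in the two windows of height $h$. By (L1), (L2) and Lemma 5(b), $Z_{1/2}(P_S,P'_S)\ge e^{-3\gamma/2}$.

Apply the kernel of (3) to each window. Then refresh the outputs so that the two edges above the windows have effective length $\bar g$. This takes $P_S$ to within $o(1)$ of $\Pi$, and it takes $P'_S$ to a product law. Letting $h\to\infty$ gives $s\ge e^{-3\gamma/2}\ge1-1.5\gamma$. ∎

**Claim 5.4 (Many distant neighbors).** *In case (II), $1-s\le2.4\gamma$.*

*Proof.* Take $N$ of the subtrees in (II), and apply (L1) to the union of their $2N$ windows of height $h$. Process each window by the kernel of (3). Refresh the outputs so that the path joining each pair of roots has effective length $3\bar g$.

Under the $T$-model, each pair of outputs $(x_i,x'_i)$ has law within $o(1)$ of $(1+\theta\varphi)\mu^{\otimes2}$. The bounded statistics $F_i=\log(1+\theta\varphi(x_i,x'_i))$ are independent under that model, by Lemma 6. By Lemma 5(e), for some $i$ the law of $F_i$ under $Q$ is within relative entropy $\gamma/N$ of its model law. Put $\Phi(y)=(1+y)\log(1+y)-y$. Pinsker's inequality gives

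$$\mathbb E_QF_i\ge\int\Phi(\theta\varphi)\,d\mu^{\otimes2}-o(1)-KN^{-1/2}.$$

Now apply (L2) to the two windows of this pair. Under that law, $x_i$ and $x'_i$ are independent and their means are the uniform vector. So $\mathbb Ee^{F_i}=1$, and Lemma 5(b) gives $\mathbb E_QF_i\le2\gamma$. Letting $h\to\infty$ and then $N\to\infty$,

$$\int\Phi(\theta\varphi)\,d\mu^{\otimes2}\le2\gamma.$$

The standard bound $\Phi(y)\ge y^2/(2+2y/3)$ gives, for nonzero $t\ge-\theta^2$,

$$\frac{1+t/2-\sqrt{1+t}}{\Phi(\theta t)}\le\frac{1+\theta t/3}{\theta^2(1+\sqrt{1+t})^2}\le1.2.$$

To check the last step for $t>0$, note that the denominator is at least $\theta^2(4+t)\ge1+\theta t/2$. For $t<0$, the numerator is at most one. The denominator is at least the square of $\theta(1+\sqrt{1-\theta^2})$, a concave function of $\theta\in[1/2,1]$ that exceeds $0.93$ at both endpoints.

Therefore $1-s\le\int(1+\varphi/2-\sqrt{1+\varphi})\,d\mu^{\otimes2}\le2.4\gamma$. ∎

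In both cases $\bar C\le9.6f\gamma<\gamma$, a contradiction. This is the only use of the assumption $f\le1/10$.

### 5.4 Infinitely many conflicts: case (III)

Let $S$ consist of the atoms of $N$ disjoint conflicts. Let $P_S,P'_S$ be the two models from (L1). By Lemma 5(b), $-\log Z_{1/2}(P_S,P'_S)\le\gamma$.

At least $N-J$ of the conflicts have no bad channel under $P_S$. By (G2) and Lemma 4, each of these gives an event $\{X_a=X_b\}$ whose probabilities under the two models differ by at least $c(d)/2$. By Lemma 6,

$$\gamma\ge(N-J)\,c(d)^2/8.$$

This fails for large $N$.

### 5.5 A finite rearrangement: case (IV)

Let $U_1,\dots,U_r$ be the common branches attached to the cores, with their atoms expanded. Depth is measured from their roots. An edge $e$ in these branches has length $w_e$ in $T$ and $w'_e$ in $T'$.

Apply (L1) to the union of their windows of height $h$. We obtain laws $P_h,P'_h$, with tip channels $W_{u,h},W'_{u,h}$. By Lemma 5(b),

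$$Z_\lambda(P_h,P'_h)\ge e^{-\gamma}\qquad\text{for all }h\text{ and }\lambda.\tag{4}$$

We first use (4) to bound the differences between the lengths and between the tip channels.

**Claim 5.5 (Lengths).** *We have $\sum_e(w_e-w'_e)^2<\infty$, the sum being over the edges of $U_1,\dots,U_r$.*

*Proof.* Consider an edge $e=uv$, where $v$ is a child of $u$ and has depth at least two. Call the parent of $u$ the *apex* of $e$. Each vertex is the apex of at most four edges. So it suffices to bound the sum uniformly over finite sets $E$ of such edges with distinct apexes.

For $e\in E$, let $z_1,z_2$ be the children of $v$, let $z_3$ be the sibling of $v$, and let $z_4$ be the sibling of $u$. If $v$ is a leaf, put $z_1=z_2=v$.

If $z_i$ is a leaf, let $X_i$ be its state. Otherwise, obtain $X_i$ by applying the kernel of (3) for $P_h$ to the window below $z_i$, passing from $W_*$ to $V$, and applying $\psi$. For $h$ large, $\rho(\sigma_{z_i},X_i)\ge\eta$ under $P_h$.

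Run all these kernels with one common set of independent marks on the internal vertices, as in the proof of Lemma 2. All other randomness is independent. Call $e$ *active* if:

1. its apex is marked;
2. none of $u,v,z_1,\dots,z_4$ is marked;
3. given the marks, $\rho(\sigma_{z_i},X_i)\ge\eta/2$ under $P_h$ for each $i$.

For each $i$, condition 3 depends only on the marks strictly below $z_i$. It has probability at least $\eta/2$, since correlations are at most one. So $e$ is active with probability at least $(1-e^{-\alpha})e^{-6\alpha}(\eta/2)^4$.

Fix the marks. The correlations of the $X_i$ under $P_h$ and $P'_h$ satisfy

$$\rho_{13}\rho_{24}=e^{-2w_e}\rho_{12}\rho_{34},\qquad\rho'_{13}\rho'_{24}=e^{-2w'_e}\rho'_{12}\rho'_{34}.$$

Hence $|e^{-2w_e}-e^{-2w'_e}|\,\rho_{12}\rho_{34}\le4\max|\rho_{ij}-\rho'_{ij}|$. If $e$ is active, $\rho_{12}\rho_{34}$ is bounded below. So some event $\{X_i=X_j\}$ has probabilities differing by at least $c|w_e-w'_e|$.

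A marked vertex discards everything below it. So this event uses only tips reached from the apex without crossing another marked vertex. Different active edges therefore use edge-disjoint subtrees. Lemma 6 and (4) give

$$c\sum_{e\in E\text{ active}}(w_e-w'_e)^2\le\gamma.$$

Averaging over the marks gives a bound that does not depend on $E$. ∎

**Claim 5.6 (Tip channels).** *We have $\sup_h\sum_uH^2(W_{u,h},W'_{u,h})<\infty$.*

*Proof.* Group together the tips below each vertex at depth $h-2$. Only boundedly many groups contain a tip that is bad under either law. Each of them contributes at most $4$.

In any other group, let $\Delta$ be the total variation distance between the two laws of its outputs. Consider an inexact tip $u$ of the group, with edge $e$ above it. Apply (2) at the parent of $u$, with $Y$ the output at $u$. Obtain $X_1$ from $u$, $X_2$ from a tip of the group that is not below the parent, and $X_3$ from the sibling of $u$. By (G2), their correlations are bounded below under both laws. Therefore

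$$\|N_{w_e}W_{u,h}-N_{w'_e}W'_{u,h}\|\le K\Delta.$$

Inverting the edge noise and using (G3), we get

$$H^2(W_{u,h},W'_{u,h})\le K\big(\Delta^2+(w_e-w'_e)^2\big).$$

Both laws of a group are $S_q$-invariant, so $\Delta$ is attained by an invariant event. By Lemma 6 and (4), the values $\Delta^2$ sum to at most $2\gamma$. Claim 5.5 bounds the remaining terms. ∎

**Claim 5.7 (Reduction to a finite pair).** *In case (IV), $\gamma\ge\bar C$.*

*Proof.* Cut the branches $U_i$ at depth $j$ in both trees. Observe true leaves exactly and the other tips through $W_*$. Call the resulting laws $M_j$ and $M'_j$. The cores have different topologies because there is a conflict. By Claim 5.1, some $\lambda_j$ satisfies

$$Z_{\lambda_j}(M_j,M'_j)\le e^{-\bar C}.$$

The relative entropies between $M_j$ and $M'_j$, in both directions, are bounded uniformly in $j$. Indeed, the states at the roots of the $U_i$ have full support under both cores. By the chain rule, each further edge adds at most $K(w_e-w'_e)^2$, and Claim 5.5 applies. Using Lemma 5(b) with $Q=M_j$ and with $Q=M'_j$, we find $\lambda_0>0$ such that $\lambda_j\in[\lambda_0,1-\lambda_0]$ for all $j$.

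Given a small $\tau>0$, choose $j$ so that the edges below depth $j$ contribute at most $\tau^2$ to the sum in Claim 5.5. In $P'_h$, replace $w'$ by $w$ on these edges, and call the result $P''_h$. By the chain rule and Pinsker's inequality, $P''_h$ is within $K\tau$ of $P'_h$, uniformly in $j$ and $h$.

Below each non-leaf vertex at depth $j$, apply the kernel of (3) for $P_h$. There, the laws $P_h$ and $P''_h$ differ only in their tip channels. By Lemma 2 and Claim 5.6, the resulting channel tends to $W_*$ under both laws as $h\to\infty$.

So one common kernel takes $P_h$ to within $o(1)$ of $M_j$, and takes $P'_h$ to within $K\tau+o(1)$ of $M'_j$. By (4) and Lemma 5(a,d),

$$e^{-\gamma}\le e^{-\bar C}+(2K\tau)^{\lambda_0}.$$

Let $\tau\to0$. ∎

All four cases contradict $\gamma<\bar C$. This proves Proposition 4, and with it Theorems 1 and 2. ∎

## Appendix A: Auxiliary lemmas

### A.1 Information inequalities

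Parts (a)–(e) below are standard consequences of convexity and Hölder's inequality. For (f) and (g), see [CT06, Chapter 11].

**Lemma 5 (Standard facts).**

(a) *$Z_\lambda$ is convex in $\lambda$, jointly concave in its arguments, and multiplicative over products. Applying a common kernel does not decrease $Z_\lambda$ and does not increase $D$.*

(b) *For every law $Q$ and every bounded $F$,*

$$-\log Z_\lambda(P,P')\le\lambda D(Q\|P)+(1-\lambda)D(Q\|P'),\qquad\mathbb E_QF\le D(Q\|P)+\log\mathbb E_Pe^F.$$

(c) *We have $\mathrm{TV}^2/2\le H^2\le-\log Z_{1/2}$, and $\mathrm{TV}^2\le D/2$ (Pinsker's inequality).*

(d) *We have $|Z_\lambda(P,P')-Z_\lambda(P,P'')|\le(2\,\mathrm{TV}(P',P''))^{1-\lambda}$. The same holds in the first argument with exponent $\lambda$.*

(e) *Relative entropy with respect to a product law is at least the sum of the marginal relative entropies.*

(f) *Let $\widehat P$ be the empirical law of $k$ samples from a law $P$ on at most $N$ points. Then $\mathbb P[D(\widehat P\|P)>t]\le(k+1)^Ne^{-kt}$. If $P$ is a possible empirical law, then $\mathbb P[\widehat P=P]\ge(k+1)^{-N}$.*

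(g) *(Chernoff's theorem.) For two fully supported laws on a finite set and a uniform prior, the Bayes error from $k$ samples is $(\min_\lambda Z_\lambda)^ke^{o(k)}$.*

### A.2 Tests on disjoint subtrees

The following use of symmetry appears for two states in [RS17].

**Lemma 6 (Disjoint tests).** *Consider the model on a finite tree, with channels at some vertices. Let statistics $F_i$ be computed, with independent randomness, from disjoint sets of outputs whose vertices span edge-disjoint subtrees. Suppose the conditional law of $F_i$ is unchanged when one permutation is applied to all the outputs it uses. Then the $F_i$ are independent.*

*If these hypotheses hold under two models $P,P'$, and $\Delta_i$ is the total variation distance between the two laws of $F_i$, then*

$$-\log Z_{1/2}(P,P')\ge\tfrac12\sum_i\Delta_i^2.$$

*Proof.* Give the root a uniform permutation $\pi\in S_q$. Across each edge $e=uv$, put $\pi_v=\pi_u\xi_e$. Here the $\xi_e$ are independent, equal to the identity with probability $e^{-w_e}$, and uniform otherwise. Then $\sigma_v=\pi_v(1)$ follows the substitution model.

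The output of a channel $W$ at $v$ can be realized as $\pi_v\zeta_v$, with independent $\zeta_v\sim W(\cdot\mid1)$. Up to a common permutation, the outputs used by $F_i$ depend only on their own $\zeta_v$ and on the $\xi_e$ in their subtree. This proves independence. The inequality follows from Lemma 5(a,c). ∎
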